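\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\vep}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Do}{\mathring D}
\newcommand{\ID}{\mathscr I_D}
\newcommand{\IT}{\mathscr I_D^{\mathcal T}}

\begin{document}

\title[The general density theorem for impulsive semiflows]{A short proof of the general density theorem\\ for impulsive semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
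\keywords{Impulsive semiflows; Closing lemma; Periodic points; Non-wandering set}

\begin{abstract}
Siqueira, Torres and Varandas stated that, for a $C^1$-generic impulse, every non-wandering point in the impulsive region is a limit of hyperbolic periodic points. We show that this statement, as printed, fails on open sets of impulses, and that the non-wandering set has to be taken with respect to the Poincar\'e map. We give a short, self-contained proof of the corrected statement when the hitting time is continuous and either the impulsive region is compact or the Poincar\'e map is injective. For arbitrary impulses we prove it at the points whose past, or in the injective case whose future, avoids the singularities of that map. The $C^1$ closing lemma that we need is proved from scratch, by a rescaling and a dimension argument.
\end{abstract}

\maketitle

\section{Introduction}

A trajectory of an impulsive semiflow $\psi_I$ follows a flow $\varphi$ until it reaches a hypersurface $D$, jumps according to a map $I\colon D\to M$, and starts again. The jumps can destroy basic features of topological dynamics, such as the invariance of the non-wandering set \cite{AC}. With Pugh's general density theorem \cite{Pu2} in mind, one may hope that typical impulses behave better.

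\medskip
The main theorem of Siqueira, Torres and Varandas \cite{STV} asserts that
\begin{equation}\label{eq:STV}
\overline{\Per_h(\psi_I)}\cap D=\Omega(\psi_I)\cap D
\end{equation}
for a residual set of impulses in a space $\IT$, where $\Per_h(\psi_I)$ is the union of the hyperbolic periodic orbits. Their argument adapts the perturbation boxes and the connecting lemma of Arnaud and Bonatti--Crovisier \cite{Arn,BC}, proves a Kupka--Smale theorem, and reduces general impulses to those with a fixed image. A $C^0$ counterpart is studied in \cite{BSTV}.

\medskip
Equality \eqref{eq:STV} is not generically true. A trajectory which starts on $D$, or just beyond it, suffers no impulse there, and it may come back much later although no periodic orbit passes nearby. This happens robustly for a linear flow on $\T^3$ with a global cross-section (Example~\ref{ex:exit}). The equality can also fail on $\partial D$ (Example~\ref{ex:boundary}). The right-hand side has to be replaced by the non-wandering set of the Poincar\'e map $f_I$ in the interior of $D$, which is the set that the argument of \cite{STV} works with.

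We prove the corrected equality for generic $I\in\IT$ when $D$ is compact or $f_I$ is injective (Theorem~\ref{thmA}). This includes every case in which $f_I$ is a diffeomorphism of $D$ onto its image. We also give a condition under which the original right-hand side can be kept (Corollary~\ref{corB}). In \cite{STV} the condition defining $\IT$ is also read in a piecewise sense, which allows discontinuous Poincar\'e maps. In that generality our result is partial: Theorem~\ref{thmC} holds for every $D$ and needs no assumption on hitting times, but it leaves out the points described in Section~\ref{sec:final}.

\medskip
No closing, connecting or transversality theorem is quoted in the proofs. The plan of our closing lemma is classical: select two points of an almost closed orbit and join them by many small pushes that miss the points in between. It is due to Pugh \cite{Pu1,Pu2}; see also \cite{PR} and the survey \cite{AZ}. The closest earlier proofs are those of Mai \cite{Mai} and of Wen \cite{Wen}, from whom we take the idea of pushing along a backward branch when the map is not injective. The heart of the matter is Lemma~\ref{le:chain}, a form of Mai's lemma on sequences of ellipsoids (see also \cite{Ri}). The proofs known to us construct the pushes by hand, from the asymptotic shapes of the ellipsoids. We show instead that the set of points which cannot be reached is invariant under all translations, hence empty. We have not found this argument in the literature. A rescaling then leaves a single sequence of norms and a single set of obstacles, so that neither uniform estimates nor Wen's trees of branches are needed.

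\medskip
Section~\ref{sec:setting} contains the definitions and statements, and Section~\ref{sec:prelim} some elementary facts. The closing lemma and Theorem~\ref{thmC} are proved in Section~\ref{sec:main}. Theorem~\ref{thmA} and Corollary~\ref{corB} are deduced in Sections~\ref{sec:A} and~\ref{sec:B}. The counterexamples are in Section~\ref{sec:examples}, and Section~\ref{sec:final} records what remains open.

\section{Setting and statements}\label{sec:setting}

\subsection{Impulsive semiflows}

Let $\varphi$ be the flow of a $C^1$ vector field $X$ on a closed manifold $M$ of dimension $m+1\ge2$, which we regard as a submanifold of a Euclidean space. Let $D\subset M$ be a smooth embedded hypersurface transversal to $X$. It may have boundary and need not be compact, and we write $\Do=D\setminus\partial D$. Put
\[
\tau_1(p)=\inf\{t>0\colon \varphi_t(p)\in D\},\qquad h(p)=\varphi_{\tau_1(p)}(p)\quad\text{if }\tau_1(p)<\infty .
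\]
For the semiflow to be defined, the infimum must be attained whenever it is finite. We assume this; it is automatic if $D$ is compact.

Let $I\colon D\to M$ satisfy $\overline{I(D)}\cap\overline D=\emptyset$. The $\psi_I$-trajectory of $p$ follows $\varphi$ during $[0,\tau_1(p))$, is at $I(h(p))$ at time $\tau_1(p)$, and continues from there by the same rule. We say that it has an \emph{impulse at} $h(p)$. Note that no trajectory is in $D$ at a positive time. As in \cite{AC,BSTV}, a point belongs to $\Omega(\psi_I)$ if each of its neighborhoods $U$ in $M$ satisfies $\psi_{I,t}(U)\cap U\ne\emptyset$ for arbitrarily large $t$.

\subsection{Space of impulses}

Let $\ID$ be the set of $C^1$ embeddings $I\colon D\to M$ with bounded derivative such that $I(D)\pitchfork X$ and $\overline{I(D)}\cap\overline D=\emptyset$, with the distance
\[
d_{C^1}(I,J)=\max\{\sup|I-J|,\ \sup\|DI-DJ\|\}.
\]
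(The bound on the derivative matters only for non-compact $D$, and is also used in \cite[Appendix~A]{STV}.) The subspace $\IT$ is defined in \cite{STV} by the condition $\sup_{I(D)}|d\tau_1|<\infty$. We take it as written: the restriction of $\tau_1$ to $I(D)$ is finite and differentiable, with bounded derivative. The \emph{piecewise reading} takes the supremum only over the points where the derivative exists.

Let $\mathscr D$ be the group of $C^1$ diffeomorphisms of $D$ with compact support in $\Do$. Call $\mathscr S\subset\ID$ \emph{admissible} if $I\circ\eta\in\mathscr S$ for all $I\in\mathscr S$ and $\eta\in\mathscr D$. Since $I\circ\eta$ and $I$ have the same image, the following are admissible: $\ID$, the space $\IT$ in either reading, and the impulses with a prescribed image.

\subsection{Statements}

Let $G$ be the open set of points of $M\setminus\overline D$ near which $\tau_1$ is finite and continuous. For $I\in\ID$ define the \emph{Poincar\'e map}
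\[
f_I=h\circ I\colon R_I\to \Do,\qquad R_I=I^{-1}(G).
\]
It sends the location of one impulse to that of the next. By Lemma~\ref{le:poincare} it is $C^1$ with invertible derivative, and for $I\in\IT$ it is defined on all of $\Do$. It need not be injective, because an orbit of $\varphi$ may cross $I(D)$ several times before reaching $D$.

Let $\Omega(f_I)$ be the set of $x\in\Do$ such that every neighborhood of $x$ contains a point $z$ and an iterate $f_I^\ell(z)$ with $\ell\ge1$. A periodic orbit of $\psi_I$ is \emph{hyperbolic} if its impulses occur along a hyperbolic periodic orbit of $f_I$, or if it is a hyperbolic orbit of $\varphi$ that misses $D$.

\begin{maintheorem}\label{thmA}
There is a residual set $\mathscr R\subset\IT$ such that
\[
\overline{\Per_h(\psi_I)}\cap\Do=\Omega(f_I)
\]
for every $I\in\mathscr R$, provided that $D$ is compact or $f_I$ is injective.
\end{maintheorem}

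The set $\Omega(\psi_I)\cap\Do$ can be larger than $\Omega(f_I)$ only if orbits of $\varphi$ that leave $D$ can come back to it.

\begin{maincorollary}\label{corB}
In the situation of Theorem~\ref{thmA}, assume that $\tau_1=\infty$ on $D$. Then $\overline{\Per_h(\psi_I)}\cap\Do=\Omega(\psi_I)\cap\Do$.
\end{maincorollary}

Both statements follow from the next one, which allows discontinuous and unbounded hitting times.

\begin{maintheorem}\label{thmC}
Every admissible space $\mathscr S\subset\ID$ has a residual subset $\mathscr R$ with the following property. For $I\in\mathscr R$, the set $\overline{\Per_h(\psi_I)}\cap\Do$ is contained in $\Omega(f_I)$, and it contains every $x\in\Omega(f_I)$ that satisfies one of these conditions:
\begin{itemize}
\item[(P)] for each $k\ge1$ there is a neighborhood $V$ of $x$ such that $f_I^{-k}(V)$ is relatively compact in $R_I$;
\item[(F)] $f_I$ is injective and $f_I^k(x)$ is defined for all $k\ge1$.
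\end{itemize}
\end{maintheorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Poincar\'e maps}

\begin{lemma}\label{le:poincare}
The function $\tau_1$ is $C^1$ on $G$, and $h\colon G\to\Do$ is a $C^1$ submersion with $\ker Dh=\R X$. In particular $f_I$ is $C^1$ with invertible derivative. If $I\in\IT$ then $\Do\subset R_I$.
\end{lemma}

\begin{proof}
Let $p\in G$, and extend $D$ near $h(p)$ to a transversal hypersurface $\Sigma$ without boundary. By the implicit function theorem, for $q$ near $p$ there is a unique time $t(q)$ near $\tau_1(p)$ with $\varphi_{t(q)}(q)\in\Sigma$. The function $t$ is $C^1$, and $q\mapsto\varphi_{t(q)}(q)$ is a submersion into $\Sigma$ with kernel $\R X$. By continuity $\tau_1=t$ near $p$. Thus $h$ is an open map into $\Sigma$ with values in $D$, so $h(p)\in\Do$.

If $I\in\IT$ and $z\in\Do$, the points $\varphi_s(I(z'))$ with $(s,z')$ near $(0,z)$ fill a neighborhood of $I(z)$. On it $\tau_1$ equals the continuous function $\tau_1(I(z'))-s$. Hence $I(z)\in G$.
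\end{proof}

Each $x\in\Do$ has arbitrarily small flow-box neighborhoods
\[
\mathcal B=\{\varphi_s(z)\colon z\in U,\ |s|<\xi\}\quad\text{with}\quad \mathcal B\cap D=U\subset\Do,\quad \mathcal B\cap I(D)=\emptyset .
\]
Let $\mathcal B^-$ be the part of $\mathcal B$ where $s<0$.

\begin{lemma}\label{le:box}
A trajectory of $\psi_I$ that is in $\mathcal B$ at a time $t>\xi$ is in $\mathcal B^-$ at that time, so its next impulse occurs in $U$. Consequently
\begin{equation}\label{eq:per}
\overline{\Per_h(\psi_I)}\cap\Do=\overline{\Per_h(f_I)}\cap\Do\subset\Omega(f_I).
\end{equation}
\end{lemma}

\begin{proof}
No jump lands in $\mathcal B$. So a trajectory that is at $\varphi_s(z)$ at time $t$, with $z\in U$ and $0\le s<\xi$, was at $z\in D$ at time $t-s>0$, which is impossible. It follows that a periodic orbit of $\psi_I$ which meets $\mathcal B$ has an impulse in $U$. Conversely, the location of an impulse belongs to the closure of the trajectory. This gives the equality in \eqref{eq:per}, and the inclusion is clear.
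\end{proof}

\subsection{Perturbations and hyperbolicity}

All our perturbations have the form $I\circ\eta$ with $\eta\in\mathscr D$, for which
\[
f_{I\circ\eta}=f_I\circ\eta .
\]
Near a point of $\Do$ we always use a chart centered at that point whose derivative there is an isometry. Fix a smooth $\beta\colon[0,\infty)\to[0,1]$ with $|\beta'|\le2$ that equals $1$ near $0$ and has support in $[0,1)$.

\begin{lemma}\label{le:push}
Given $I\in\ID$ and $\kappa>0$, there is $\vep>0$ such that every point of $\Do$ has a neighborhood with the following property. If the ball $B(a,\rho)$ lies in this neighborhood and $|b-a|\le\vep\rho$, then some $\eta\in\mathscr D$ supported in $B(a,\rho)$ satisfies $\eta(a)=b$ and $d_{C^1}(I\circ\eta^{\pm1},I)<\kappa$.
\end{lemma}

\begin{proof}
Take $\vep<1/4$ with $5\vep\sup\|DI\|<\kappa$, and set $\eta(z)=z+\beta(|z-a|/\rho)(b-a)$. Then $\|D\eta-\mathrm{Id}\|\le2\vep$, so $\eta$ is a diffeomorphism and $\|D\eta^{-1}-\mathrm{Id}\|\le4\vep$. For $\zeta=\eta^{\pm1}$ we have, in the chart,
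\[
D(I\circ\zeta)-DI=(DI\circ\zeta)(D\zeta-\mathrm{Id})+(DI\circ\zeta-DI).
\]
If the neighborhood is small, the first term is at most $5\vep\sup\|DI\|$, while the second term and $|I\circ\zeta-I|$ are as small as we wish.
\end{proof}

\begin{lemma}\label{le:hyp}
Let $\mathscr S$ be admissible and $U\subset\Do$ open. The set $\mathscr A(U)$ of $I\in\mathscr S$ for which $f_I$ has a hyperbolic periodic point in $U$ is open in $\mathscr S$. Its closure contains every $I\in\mathscr S$ for which $f_I$ has a periodic point in $U$.
\end{lemma}

\begin{proof}
Since $G$ is open, $f_J=h\circ J$ is defined near a periodic orbit of $f_I$ for all $J$ close to $I$, and it depends continuously on $J$ in the $C^1$ topology there. So hyperbolic periodic points persist, by the implicit function theorem.

Now let $p\in U$ have period $\ell$ under $f_I$. In the chart at $p$ put $\eta_t(z)=z+t\beta(|z|/\rho)z$, where $B(p,\rho)$ contains no other point of the orbit. As $t\to0$ we have $\eta_t\in\mathscr D$ and $I\circ\eta_t\to I$. The orbit of $p$ is unchanged and $Df_I^\ell(p)$ is multiplied by $1+t$. Hence $p$ is hyperbolic for all small $t\neq0$.
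\end{proof}

\section{Abundance of periodic orbits}\label{sec:main}

\subsection{Chains of small steps}

A subset of $\R^m$ is \emph{separated} if distinct points of it are at Euclidean distance at least $1/2$. The distance to the empty set is $+\infty$.

\begin{lemma}\label{le:chain}
Let $\|\cdot\|_1,\|\cdot\|_2,\dots$ be norms on $\R^m$, with associated distances $d_1,d_2,\dots$ Let $F\subset\R^m$ be non-empty and separated, and let $\vep>0$. For every $c\in\R^m$ there are $w\in F$, $N\ge1$ and points $c_0=w,\ c_1,\dots,c_N=c$ such that
\begin{equation}\label{eq:chain}
\|c_k-c_{k-1}\|_k<\vep\, d_k(c_k,F\setminus\{w\})\qquad(1\le k\le N).
\end{equation}
\end{lemma}

\begin{proof}
Let $W_N$ be the set of points $c$ for which there is such a chain of length $N$, starting from some $w\in F$. Since \eqref{eq:chain} is strict, $W_N$ is open. Repeating the last point shows that $W_N\subset W_{N+1}$. Since $F$ is separated, $W_1$ contains the Euclidean $\delta$-neighborhood of $F$ for some $\delta>0$.

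Suppose that $Z=\R^m\setminus\bigcup_N W_N$ is not empty, and let $E$ be a linear subspace of maximal dimension with $Z+E=Z$. As $Z$ misses $F$, we have $E\ne\R^m$. Let $\pi$ be the orthogonal projection onto $E^\perp$. Multiplying a norm by a constant does not affect \eqref{eq:chain}, so we may assume that
\[
\max\{|\pi v|\colon\|v\|_k=1\}=1\quad\text{for every }k .
\]
Let $v_k$ attain this maximum, and let $u\in E^\perp$ be an accumulation point of the unit vectors $\pi v_k$. For $z\in Z$ and $p\in F$ we have $z+E\subset Z$, and therefore
\begin{equation}\label{eq:room}
\|z-p\|_k\ge|\pi(z-p)|=\operatorname{dist}(p,z+E)\ge\delta .
\end{equation}

Fix $z\in Z$ and $|t|<\vep\delta$. For $k\ge2$ the point $z'=z+t(\pi v_k-v_k)$ belongs to $z+E\subset Z$. By \eqref{eq:room},
\[
\|z'-(z+t\pi v_k)\|_k=|t|<\vep\, d_k(z',F).
\]
If $z+t\pi v_k$ were in $W_{k-1}$, one more step would put $z'$ in $W_k$. Hence $z+t\pi v_k\notin W_{k-1}$ for every $k\ge 2$. The sets $W_N$ are open and increasing, so $z+tu$ lies in none of them; that is, $z+tu\in Z$. Iterating gives $Z+\R u=Z$, which contradicts the maximality of $E$.
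\end{proof}

\subsection{A closing lemma}

We will apply the next result to $f_I$ and to its inverse. The set $\Omega(f)$ and condition (P) are defined as before, with $f,R$ in place of $f_I,R_I$.

\begin{theorem}\label{thm:closing}
Let $I\in\ID$, let $R\subset D$ be open, and let $f\colon R\to\Do$ be a $C^1$ map with invertible derivative. Suppose that $x\in\Omega(f)$ satisfies \textup{(P)}. Given $\kappa>0$ and a neighborhood $U$ of $x$, there is $\eta\in\mathscr D$ with $d_{C^1}(I\circ\eta^{\pm1},I)<\kappa$ such that $f\circ\eta$ has a periodic point $p\in U$ with $\eta(p)=p$.
\end{theorem}

\begin{proof}
We may assume that some neighborhood of $x$ contains no periodic point of $f$, since otherwise $\eta=\mathrm{id}$ works. Take a sequence, indexed by $n$, of orbit segments $z_0,\dots,z_\ell$ with $\ell\ge1$ whose two ends tend to $x$. We mostly omit $n$ from the notation, take it large, and pass to subsequences freely. The points of a segment are distinct, for otherwise $z_\ell$ would be periodic. Condition (P) gives:
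\begin{itemize}
\item[($*$)] if $z_j\to x$ and $j\ge k$, with $k$ fixed, then along a subsequence $z_{j-1},\dots,z_{j-k}$ converge to points of $R$.
\end{itemize}
Since $f$ is continuous on $R$ and $x$ is not periodic, it follows that
\begin{equation}\label{eq:long}
i<j,\quad z_i\to x,\quad z_j\to x\qquad\Longrightarrow\qquad j-i\to\infty .
\end{equation}

\smallskip\noindent\emph{Step 1: selection and rescaling.}
Use the chart at $x=0$. Put $\delta=\max\{|z_0|,|z_\ell|\}^{1/2}$ and $\omega(z)=\delta-|z|$. Among the pairs $i<j$ with $z_i,z_j\in B(0,\delta)$, choose one that minimizes $|z_i-z_j|/\omega(z_j)$. Set $y=z_j$ and $r=|z_i-z_j|$. Comparison with the pair $(0,\ell)$ gives
\begin{equation}\label{eq:scale}
\frac r{\omega(y)}\le\frac{2\delta^2}{\delta-\delta^2}\longrightarrow0 .
\end{equation}
On the ball $B(y,\omega(y)/2)$ we have $\omega\ge\omega(y)/2$. By minimality, two points of the segment in this ball are at distance at least $r/2$. So the sets
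\[
F_n=\{(z_t-y)/r\colon t<j,\ z_t\in B(y,\omega(y)/2)\}
\]
are separated, and by \eqref{eq:scale} they contain the unit vector $(z_i-y)/r$. Along a subsequence they converge on compact sets to a non-empty separated set $F$. This means that every point of $F$ is a limit of points of $F_n$, and that every accumulation point of a sequence $u_n\in F_n$ lies in $F$.

\smallskip\noindent\emph{Step 2: the past of $y$.}
By \eqref{eq:long}, $j\to\infty$. By ($*$) and a diagonal argument we may assume that $z_{j-k}\to x_k$ for every $k\ge0$, where $x_0=x$ and $f(x_{k+1})=x_k$. The points $x_k$ lie in $\Do$, and they are distinct because $x$ is not periodic. Let $\theta_k$ be the local inverse of $f^k$ that sends $x$ to $x_k$, and set
\[
\|v\|_k=|D\theta_k(x)v|,\qquad \Theta_k(c)=\theta_k(y+rc).
\]
For fixed $k\ge1$ and large $n$ we have $\Theta_k(0)=z_{j-k}$, and $f\circ\Theta_k=\Theta_{k-1}$ on any given bounded set. Since $\theta_k$ is $C^1$, in the chart at $x_k$ we have
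\begin{equation}\label{eq:linear}
|\Theta_k(c)-\Theta_k(c')|/r\longrightarrow\|c-c'\|_k\quad\text{uniformly on bounded sets.}
\end{equation}

\smallskip\noindent\emph{Step 3: the perturbation.}
Let $\vep$ be given by Lemma~\ref{le:push}. Lemma~\ref{le:chain}, with $c=0$, provides $w\in F$, a chain $c_0=w,\dots,c_N=0$ and numbers $\rho_k>0$, none of which depend on $n$, such that
\begin{equation}\label{eq:rho}
\|c_k-c_{k-1}\|_k<\vep\rho_k,\qquad \rho_k<d_k(c_k,F\setminus\{w\})\qquad(1\le k\le N).
\end{equation}
Choose $s<j$ such that the points $w_n=(z_s-y)/r\in F_n$ tend to $w$, and replace $c_0$ by $w_n$. Then \eqref{eq:rho} still holds, and $\Theta_0(c_0)=z_s$.

The balls $B_k=B(\Theta_k(c_k),r\rho_k)$, $1\le k\le N$, shrink to the distinct points $x_k$, so they are disjoint. By \eqref{eq:linear} and \eqref{eq:rho}, Lemma~\ref{le:push} applies in each of them. We obtain $\eta\in\mathscr D$, supported in their union, with $d_{C^1}(I\circ\eta^{\pm1},I)<\kappa$ and $\eta(\Theta_k(c_k))=\Theta_k(c_{k-1})$. Thus $f\circ\eta$ sends $\Theta_k(c_k)$ to $\Theta_{k-1}(c_{k-1})$, and
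\begin{equation}\label{eq:jump}
(f\circ\eta)^N(z_{j-N})=z_s .
\end{equation}

\smallskip\noindent\emph{Step 4: the rest of the orbit is untouched.}
By \eqref{eq:long}, $s<j-N$. We claim that no $z_t$ with $s\le t<j-N$ lies in a ball $B_k$. Otherwise this happens along a subsequence with $k$ fixed. Near $x_k$ the map $f^k$ is Lipschitz and has inverse $\theta_k$. So $z_{t+k}=y+ru_n$ with $u_n$ bounded, and $z_t=\Theta_k(u_n)$. Since $s<t+k<j$, we have $u_n\in F_n\setminus\{w_n\}$ by \eqref{eq:scale}, and hence $|u_n-w_n|\ge1/2$. An accumulation point $u$ of $(u_n)$ therefore lies in $F\setminus\{w\}$. But $\|u-c_k\|_k\le\rho_k$ by \eqref{eq:linear}, which contradicts \eqref{eq:rho}.

So $\eta$ fixes $z_s,\dots,z_{j-N-1}$, and the orbit of $z_s$ under $f\circ\eta$ reaches $z_{j-N}$. By \eqref{eq:jump} the point $p=z_s$ is periodic, and it lies in $U$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

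We follow Pugh's category argument \cite{Pu2}. Let $(U_i)$ be a countable basis of open sets of $\Do$. The sets $\mathscr A(U_i)$ of Lemma~\ref{le:hyp} are open in $\mathscr S$, so their boundaries are closed and nowhere dense. Hence
\[
\mathscr R=\mathscr S\setminus\bigcup_i\partial\mathscr A(U_i)
\]
is residual. Let $I\in\mathscr R$, let $x\in\Omega(f_I)$ satisfy (P) or (F), and let $U_i\ni x$. We claim that there are impulses $J\in\mathscr S$ arbitrarily close to $I$ for which $f_J$ has a periodic point in $U_i$.

Under (P), apply Theorem~\ref{thm:closing} to $f_I$ and take $J=I\circ\eta$. Under (F), apply it to the inverse $g$ of the restriction of $f_I$ to $R_I\cap\Do$. Indeed $x\in\Omega(g)$, and (P) holds for $g$ because $g^{-k}(V)=f_I^k(V)$ is compact when $V$ is a small compact neighborhood of $x$. The resulting point $p=\eta(p)$ is periodic for $(g\circ\eta)^{-1}=\eta^{-1}\circ f_I$, hence for its conjugate $f_I\circ\eta^{-1}$. So we take $J=I\circ\eta^{-1}$.

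By the claim and Lemma~\ref{le:hyp}, $I$ belongs to the closure of $\mathscr A(U_i)$. It is not on the boundary, so $I\in\mathscr A(U_i)$. As $U_i\ni x$ was arbitrary, $x\in\overline{\Per_h(f_I)}$. The theorem now follows from \eqref{eq:per}. \qed

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

Apply Theorem~\ref{thmC} with $\mathscr S=\IT$. By Lemma~\ref{le:poincare}, $f_I$ maps $\Do$ into itself for every $I\in\IT$. So if $f_I$ is injective, all points of $\Do$ satisfy (F), and we are done.

Suppose that $D$ is compact, and let $\mathscr G=\{I\in\ID\colon I(D)\subset G\}$. This set is open, and it is contained in $\IT$ because $\tau_1$ is $C^1$ on $G$. It is also dense in $\IT$. Indeed, let $\sigma_t\colon D\to\Do$, $t>0$, be the forward flow of a smooth vector field on $D$ that points inward along $\partial D$. For $I\in\IT$ the impulse $I\circ\sigma_t$ has image in $I(\Do)\subset G$, and it tends to $I$ as $t\to0$.

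For $I\in\mathscr G$ the set $R_I=D$ is compact, so all points satisfy (P). It suffices to intersect the residual set of Theorem~\ref{thmC} with $\mathscr G$. \qed

\section{Proof of Corollary~\ref{corB}}\label{sec:B}

Clearly $\overline{\Per_h(\psi_I)}\subset\Omega(\psi_I)$, so it is enough to show that every $x\in\Omega(\psi_I)\cap\Do$ lies in $\Omega(f_I)$. Take a small flow box $\mathcal B$ around $x$, and a trajectory that starts in $\mathcal B$ and is in $\mathcal B$ again at a time $t>\xi$. By Lemma~\ref{le:box} it has an impulse in $U$ after time $t$. Since $\tau_1=\infty$ on $D$, trajectories that start in $\mathcal B\setminus\mathcal B^-$ have no impulses at all. Ours therefore starts in $\mathcal B^-$, and it has a first impulse at some $z\in U$ before time $\xi$. As $\Do\subset R_I$, its later impulses occur at the iterates of $z$ under $f_I$, and one of these lies in $U$. \qed

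\section{Examples}\label{sec:examples}

In both examples $M=\T^2\times\T$ with $\T=\R/\mathbb Z$, the vector field is the constant $X=(\alpha,1)$, and $B\subset\T^2$ is a closed disc of small radius $\rho$ centered at $0$. The set $D$ is compact, so the standing hypothesis of \cite{STV} that $X$ has no zeros on $\overline D$ holds. Equality \eqref{eq:STV} fails on a non-empty subset of $\IT$ that is open in the Baire space $C^1(D,M)$. Hence it holds on no residual subset of $\IT$, in either reading.

\begin{example}[Trajectories that leave without an impulse]\label{ex:exit}
Let $0<|\alpha|<\rho/2$ and $D=\T^2\times\{0\}$, which we identify with $\T^2$. Let $g$ be a diffeomorphism of $\T^2$ with $g(z)=2z$ on $B$, and put $I_0=\varphi_{-1/2}\circ g$. Since $\tau_1$ is smooth on $M\setminus D$, every $I$ close to $I_0$ belongs to $\IT$, and $f_I$ is a diffeomorphism close to $g$. So $f_I^{-1}$ is a contraction of $B$ into itself, with a fixed point $a$ such that $|a|<\rho/2$.

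The point $b=a-\alpha$ lies in the interior of $B$ and differs from $a$, which is the only periodic point of $f_I$ in $B$. By \eqref{eq:per}, $b\notin\overline{\Per_h(\psi_I)}$.

On the other hand, the points $p_n=f_I^{-n}(b)-\alpha\in D$ tend to $b$. The trajectory of $p_n$ leaves $D$ along $\varphi$ and has its first impulse at time $1$, at the point $f_I^{-n}(b)$. Its $(n+1)$st impulse occurs at $b$, at a time that tends to infinity with $n$. Just before that time the trajectory is as close to $b$ as we wish. Thus $b\in\Omega(\psi_I)\cap D$.

Here $\partial D=\emptyset$, the flow can be chosen minimal, and one may restrict to impulses with image $I_0(D)$. The step of \cite{STV} that breaks down is in the proof of Corollary~4.1 there, where $p\in\Omega(\psi_I)\cap\Do$ is taken to imply that $I(p)$ is non-wandering for the Poincar\'e map.
\end{example}

\begin{example}[The boundary of the impulsive region]\label{ex:boundary}
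Let $\alpha=0$, $D=B\times\{0\}$ and $I_0(z,0)=(z/2,1/2)$. Every $I$ close to $I_0$ belongs to $\IT$, and $f_I$ is a contraction of $D$ into $\Do$. The circles $\{z\}\times\T$ with $z\notin B$ are non-hyperbolic periodic orbits of $\psi_I$, and they accumulate on every point of $\partial D$. So $\partial D\subset\Omega(\psi_I)$. But $\Per_h(\psi_I)$ is a single orbit, whose closure misses $\partial D$.
\end{example}

\section{Concluding remarks}\label{sec:final}

\subsubsection*{Singular points}
We do not know whether, for generic $I$, the points of $\Omega(f_I)$ that satisfy neither (P) nor (F) are limits of periodic points. Such points can occur when the hitting time is discontinuous or infinite somewhere on $I(D)$, and when $D$ is not compact and $f_I$ is not injective. In these cases Theorem~\ref{thmC} gives the equality of Theorem~\ref{thmA} only if the points satisfying (P) or (F) are dense in $\Omega(f_I)$. It also says nothing about returns along trajectories that pass exactly through a discontinuity of $\tau_1$, since these are not orbits of $f_I$. The argument of \cite{STV} applies to $f_I$ results of \cite{BC} that are proved for diffeomorphisms, and we do not see how to carry them across a singularity.

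\subsubsection*{The classical closing lemma}
When $R=D$ is a closed manifold, condition (P) always holds. Theorem~\ref{thm:closing} then produces a periodic point near any non-wandering point of a diffeomorphism or of a non-singular endomorphism, as in \cite{Pu1,Pu2} and \cite{Wen}. Its proof uses only Lemmas~\ref{le:push} and~\ref{le:chain}.

\begin{thebibliography}{99}

\bibitem{AC} J. F. Alves and M. Carvalho, \emph{Invariant probability measures and non-wandering sets for impulsive semiflows}, J. Stat. Phys. \textbf{157} (2014), 1097--1113.

\bibitem{AZ} D. V. Anosov and E. V. Zhuzhoma, \emph{Closing lemmas}, Differ. Equ. \textbf{48} (2012), 1653--1699.

\bibitem{Arn} M.-C. Arnaud, \emph{Cr\'eation de connexions en topologie $C^1$}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 339--381.

\bibitem{BSTV} M. Bessa, J. Siqueira, M. J. Torres and P. Varandas, \emph{On the periodic orbits of $C^0$-typical impulsive semiflows}, arXiv:2501.03417.

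\bibitem{BC} C. Bonatti and S. Crovisier, \emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. \textbf{158} (2004), 33--104.

\bibitem{Mai} J. Mai, \emph{A simpler proof of $C^1$ closing lemma}, Sci. Sinica Ser. A \textbf{29} (1986), 1020--1031.

\bibitem{Pu1} C. Pugh, \emph{The closing lemma}, Amer. J. Math. \textbf{89} (1967), 956--1009.

\bibitem{Pu2} C. Pugh, \emph{An improved closing lemma and a general density theorem}, Amer. J. Math. \textbf{89} (1967), 1010--1021.

\bibitem{PR} C. Pugh and C. Robinson, \emph{The $C^1$ closing lemma, including Hamiltonians}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 261--313.

\bibitem{Ri} L. Rifford, \emph{Closing geodesics in $C^1$ topology}, arXiv:1305.6058.

\bibitem{STV} J. Siqueira, M. J. Torres and P. Varandas, \emph{Abundance of periodic orbits for typical impulsive flows}, arXiv:2405.04667.

\bibitem{Wen} L. Wen, \emph{The $C^1$ closing lemma for non-singular endomorphisms}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 393--412.

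\end{thebibliography}

\end{document}
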